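\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Bit}{Bit}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cv}{cv}

\title{Lifting tropical bitangents without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

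\begin{abstract}
We compute the tropicalizations of all bitangents, with multiplicities, of an arbitrary plane curve of degree $d$ with smooth tropicalization. The answer is a combinatorial zero-cycle, some points of which slide along rays by distances given by critical values. For $d\geq4$ the formula is valid exactly when the residue characteristic $p$ satisfies $p=0$, $p>d$ or $(d,p)=(4,3)$. Len and Markwig proved that the four lifts of a bitangent class of a generic quartic are never distributed as $3+1$. We show that among all tropically smooth quartics this partition occurs if and only if $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the position of the bitangents of a plane curve over a valued field. For every curve with smooth tropicalization and every tropical line, we determine how many bitangents tropicalize to that line. Throughout, $K$ is an algebraically closed field of characteristic $0$ with a nontrivial real valuation, and $p\geq0$ is its residue characteristic. The main example is the field of complex Puiseux series.

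A smooth quartic has $28$ bitangents, while a smooth tropical quartic has $7$ classes of tropical bitangents \cite{BLMPR}. Every class has $4$ lifts. This was shown by Chan and Jiradilok \cite{CJ} for $K_4$-curves and by Jensen and Len \cite{JL} in general. A class is often infinite, and Len and Markwig \cite[Theorem 4.1]{LM} found which of its members lift when the quartic is generic and defined over the Puiseux series. They showed that the lifts are distributed as $4$, $2+2$, $2+1+1$ or $1+1+1+1$. Genericity matters for this question: in an example of \cite{CJ}, a line lifts that does not lift generically (see \cite[Remark 3.4]{LM}). Our first result decides when the missing partition appears.

\begin{theorem*}[See Theorem \ref{thm:quartic}]
If $p\neq2$, then for every quartic over $K$ with smooth tropicalization, the lifts of each bitangent class are distributed as $4$, $2+2$, $2+1+1$ or $1+1+1+1$, at explicitly given positions. If $p=2$, then the partition $3+1$ occurs.
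\end{theorem*}

The positions come from a formula that holds in every degree. To a smooth tropical curve $\Gamma$ we attach a combinatorial zero-cycle $B(\Gamma)$ on $\RR^2$, and we identify a tropical line with its vertex.

\begin{theorem*}[See Theorems \ref{thm:main}, \ref{thm:quartic} and \ref{thm:sharp}]
Let $C$ be any plane curve of degree $d$ with smooth tropicalization $\Gamma$. Suppose that $p=0$, $p>d$ or $(d,p)=(4,3)$. Then the bitangents of $C$ tropicalize to the cycle
\[
B(\Gamma)+\sum_{(i,P,F)}\Big([s_F+\sigma(P,F)e_i]-[s_F]\Big).
\]
Here $e_i$ is one of the three standard directions, $s_F$ is a vertex of $\Gamma$, and $\sigma(P,F)\in[0,\infty]$ is the order to which certain critical values of a coordinate projection agree. For all other pairs $(d,p)$ with $d\geq4$, the formula fails for some $C$.
\end{theorem*}

The local formulas of \cite[Section 3]{LM} treat generic curves and distinct tropical tangency points. The theorem above needs neither hypothesis. It also tells us which tropical lines come from a bitangent of \emph{some} lift of $\Gamma$ (Corollary \ref{cor:some}).

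Our proof is a local version of Pl\"ucker's count of the nodes of the dual curve. Over a given tropical line, we intersect the dual curve with a polar and subtract the contribution of the flexes. Both numbers are sums of slopes on the Berkovich curve. The tropicalization of the dual curve was described by Ilten and Len \cite{IL}; we derive it again because we need finer expansions. Tropicalizations of flexes were studied by Brugall\'e and L\'opez de Medrano \cite{BL}.

Since \cite{LM}, Cueto and Markwig \cite{CM} have classified the shapes of bitangent classes of quartics and their real lifts, and Geiger and Panizzut \cite{GP} have deduced the count of real bitangents. Markwig, Payne and Shaw \cite{MPS} treated rationality of lifts for $p\neq2$. The lifting results of these papers keep genericity hypotheses and concern degree four. Analogues for tritangents to space sextics appear in \cite{CLMR,CMR}.

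Section \ref{sec:prelim} collects the tools. Section \ref{sec:lifting} proves the formula in arbitrary degree, and Section \ref{sec:quartics} applies it to quartics. Section \ref{sec:small} shows that the condition on $p$ is optimal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical lines and smooth tropical curves}
Put $|a|=e^{-\val a}$. We use coordinates $(x_0:x_1:x_2)=(1:x:y)$ and set $\trop(x,y)=(\log|x|,\log|y|)$. Permuting the $x_i$ permutes the vectors
\[
e_0=(-1,-1),\qquad e_1=(1,0),\qquad e_2=(0,1).
\]
The tropical line $\Lambda_Z$ with vertex $Z$ has $i$-th end $Z-\RR_{\geq0}e_i$. The line $y=c+nx$ has vertex $(\log|c/n|,\log|c|)$. A line with exactly one vanishing coefficient tropicalizes to some $Z+\RR e_i$, and we call $Z+\infty e_i$ its vertex.

From now on $C=V(f)$ has degree $d\geq2$ and $\Gamma=\Trop(C)$ is smooth, that is, dual to a unimodular triangulation of the triangle $T_d$ with vertices $(0,0),(d,0),(0,d)$. Then $C$ is smooth, avoids the coordinate points and is transverse to the coordinate lines. An edge of $\Gamma$ is \emph{oblique} if it is parallel to none of the $e_i$. The primitive direction $u$ of any edge satisfies $|\det(u,e_i)|\leq d$.

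\begin{lemma}\label{lem:extend}
Suppose that the Newton subdivision of a polynomial is a unimodular triangulation of a polygon $\Pi\subset T_d$. By adding monomials outside $\Pi$ with arbitrarily small coefficients, we can extend it to a unimodular triangulation of $T_d$.
\end{lemma}

\begin{proof}
Choose a lattice point $q\in T_d\setminus\Pi$ for which the convex hull of $\Pi\cup\{q\}$ has the fewest lattice points. Then $q$ is the only new one. If its coefficient is small enough, the old triangles remain and $q$ is joined to the boundary edges visible from it. All lattice points are vertices, so the triangulation is unimodular. Now repeat.
\end{proof}

\subsection{Skeleta and slopes}\label{sub:skeleta}
Completing $K$ does not change the bitangents, so in analytic arguments we assume that $K$ is complete. We write $o(1)$ for an analytic function of absolute value less than $1$, and a bar for reduction after the appropriate scaling.

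The initial forms of $f$ are primitive binomials and unimodular trinomials. This gives the following standard description of $C^{\an}$, in which $\Gamma$ is a skeleton \cite{BPR16}.
\begin{itemize}
\item Over an open edge of direction $(u_1,u_2)$ lies an open annulus, or a punctured disc if the edge is an end. It has a coordinate $z$ such that, up to constant factors,
\begin{equation}\label{eq:edge}
x=z^{u_1}(1+o(1)),\qquad y=z^{u_2}(1+o(1)).
\end{equation}
The operator $z\,d/dz$ preserves $o(1)$.
\item Over a vertex lies an affinoid whose reduction is $\mathbb P^1$ minus three points. At the puncture belonging to an edge with outgoing direction $(u_1,u_2)$, the functions $\bar x,\bar y$ have orders $-u_1,-u_2$.
\end{itemize}

\begin{theorem}[Slope formula, {\cite[Theorem 5.15]{BPR13}}]\label{thm:slope}
Let $\phi\neq0$ be a rational function on $C$, and let $\Sigma$ be a skeleton, possibly with rays to finitely many $K$-points. Then $\log|\phi|$ is piecewise linear on $\Sigma$. Its slope in a direction at a point of type $2$ is minus the order of $\bar\phi$ in that direction. The degree of the part of $\operatorname{div}\phi$ retracting to a closed subgraph is the sum of the slopes of $\log|\phi|$ in the directions of $\Sigma$ leaving that subgraph.
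\end{theorem}

\subsection{Multiplicities of bitangents}
Suppose that a line $\ell$ is tangent to $C$ at $P_1,\dots,P_r$, with contact orders $I_{P_j}\geq2$. Its multiplicity as a bitangent is
\[
\mu(\ell)=\sum_j\binom{I_{P_j}-2}{2}+\sum_{j<k}(I_{P_j}-1)(I_{P_k}-1).
\]
This number is positive exactly when $r\geq2$ or some contact order is at least $4$. It equals $1$ for an ordinary bitangent, and for each of the $28$ bitangents of a quartic. Our aim is to compute the cycle
\[
\Bit(C)=\sum_\ell\mu(\ell)\,[\text{vertex of }\ell].
\]

Write the tangent line at a variable point of $C$ as $y=c+nx$. Then $n=dy/dx$ and $c=y-nx$ are rational functions on $C$, and $dc=-x\,dn$. The map $(c,n)$ is birational onto the dual curve $G(c,n)=0$, and on $C$ we have
\begin{equation}\label{eq:bidual}
G_n=xG_c.
\end{equation}
Let $\pi_P$ be the order of vanishing at $P\in C$ of the gradient of a local equation of the dual curve. The branch belonging to $P$ has leading terms $(t^{I_P-1},t^{I_P})$, so the gradient of its own equation has order $I_P(I_P-2)$. By biduality, different branches through $\ell$ have different tangents. Hence the branches of $P$ and $Q$ meet with multiplicity $(I_P-1)(I_Q-1)$. Adding up, we get
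\begin{equation}\label{eq:plucker}
\sum_j\pi_{P_j}=2\mu(\ell)+3\sum_j(I_{P_j}-2).
\end{equation}

\section{Lifting bitangent lines in any degree}\label{sec:lifting}

In this section, except in Remark \ref{rem:tame}, we assume that $p=0$ or $p>d$.

\begin{definition}
An \emph{$i$-site} of $\Gamma$ is either a vertex with no adjacent edge parallel to $e_i$, or a closed bounded edge parallel to $e_i$. Its weight $\wt(F)$ is $1$ for a vertex and $2$ for an edge. We write $F$ as the segment from $s_F$ to $t_F=s_F+L_Fe_i$, with $L_F\geq0$. Two $i$-sites are \emph{aligned}, written $F'\prec F$, if $s_F\in t_{F'}+\RR_{>0}e_i$.
\end{definition}

Distinct $i$-sites are disjoint, so any two on a line parallel to $e_i$ are aligned. Let $\Gamma^\vee$ be the sum of the oblique edges of $\Gamma$ and of the weighted rays $\wt(F)\cdot(s_F+\RR_{\geq0}e_i)$, for all $i$ and all $i$-sites $F$. If $\Lambda^-_V$ denotes the union of the three rays $V+\RR_{\geq0}e_i$, then
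\begin{equation}\label{eq:dual}
\Gamma^\vee=\Gamma+\sum_{\text{vertices }V}\Lambda_V^--\sum_{\text{ends }E}(\text{the line containing }E).
\end{equation}
In particular $\Gamma^\vee$ is balanced. Let $\Delta_Z$ be the polygon, possibly degenerate, dual to $\Gamma^\vee$ at $Z$.

At a vertex of $\Gamma$, let $\nu_+$ be the number of edges whose outgoing direction is some $e_i$. Let $\nu_-$ and $\nu_\infty$ be the numbers of bounded and unbounded edges whose outgoing direction is some $-e_i$. Using Euclidean area, define $B(\Gamma)=\sum_Zb(Z)[Z]$ by
\[
b(Z)=\begin{cases}\Area(\Delta_Z)-5+\nu_+-\nu_-+3\nu_\infty&\text{if $Z$ is a vertex of $\Gamma$,}\\ \Area(\Delta_Z)&\text{otherwise.}\end{cases}
\]
Proposition \ref{prop:closed} expresses $b(Z)$ in terms of the intersection of $\Lambda_Z$ with $\Gamma$.

Call $P\in C$ \emph{$i$-critical} if $\partial f/\partial x_i$ vanishes at $P$. Its \emph{critical value} $\cv(P)$ is the ratio of the other two coordinates, in a fixed order. For $i=1$ this means $n(P)=0$ and $\cv(P)=y(P)=c(P)$. By Lemma \ref{lem:local} below, exactly $\wt(F)$ such points lie over each $i$-site $F$, and there are no others. For $F'\prec F$ and an $i$-critical point $P$ over $F'$, put
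\[
\sigma(P,F)=\sum_{Q\ i\text{-critical over }F}\val\Big(1-\frac{\cv(P)}{\cv(Q)}\Big)\in[0,\infty].
\]
Up to sign, the reductions of the critical values are the initial lifts of \cite[Definition 3.2]{LM}.

\begin{theorem}\label{thm:main}
Let $C$ be any plane curve of degree $d\geq2$ with smooth tropicalization $\Gamma$, and let $p=0$ or $p>d$. Then
\begin{equation}\label{eq:main}
\Bit(C)=B(\Gamma)+S,\qquad S=\sum_{(i,P,F)}\Big([s_F+\sigma(P,F)e_i]-[s_F]\Big).
\end{equation}
The sum runs over $i=0,1,2$, all aligned $i$-sites $F'\prec F$, and all $i$-critical points $P$ over $F'$.
\end{theorem}

Write $\tau(P)$ for the vertex of the tangent line at $P$, and $S(Z)$ for the coefficient of $[Z]$ in $S$.

\begin{proof}
Let $Z\in\RR^2$. By \eqref{eq:plucker}, the coefficient of $[Z]$ in $\Bit(C)$ is
\[
\frac12\sum_{\tau(P)=Z}\pi_P-\frac32\sum_{\tau(P)=Z}(I_P-2).
\]
Propositions \ref{prop:flex} and \ref{prop:polar} below evaluate the two sums, and the result is $b(Z)+S(Z)$.

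Now consider a line with vertex at infinity in direction $e_i$. It is tangent to $C$ at the $i$-critical points with one fixed critical value, say $r$ of them. By Lemma \ref{lem:local}, these have contact order $2$ and lie over distinct sites. So the line has multiplicity $\binom r2$. These pairs of points correspond bijectively to the terms with $\sigma(P,F)=\infty$.
\end{proof}

\subsection{Tropicalizing the tangent lines}
The map $\tau=(\log|c/n|,\log|c|)$ extends to $C^{\an}$. Put $w_i=x_i\,\partial f/\partial x_i$. On $C$ we have $w_0+w_1+w_2=0$ and
\[
(w_0:w_1:w_2)=(c:nx:-y)=\big(d\log(x/y):d\log y:-d\log x\big).
\]
At each point, at most one of the numbers $\rho_i=\log(\max_j|w_j|/|w_i|)$ is positive, and
\begin{equation}\label{eq:tau}
\tau=\trop+\rho_0e_0+\rho_1e_1+\rho_2e_2.
\end{equation}
It therefore suffices to study the sets $U_i=\{\rho_i>0\}$. By symmetry we take $i=1$.

\begin{lemma}\label{lem:local}
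The set $U_1$ is the disjoint union of the discs over the horizontal ends and of one set $U_F$ over each $1$-site $F$. On the disc over an end, $\tau$ is constant and equals the vertex of that end. For a site $F$, scale $x$ and $y$ so that $s_F=(0,0)$. Then $|c|=|y|=1$ and $\tau=(-\log|n|,0)$ on $U_F$, and the following hold.
\begin{enumerate}
\item If $F$ is a vertex, then $n$ maps $U_F$ isomorphically onto the disc $|n|<1$, and $|x|=|dn/dx|=1$.
\item If $F$ is an edge of length $L$, then $U_F$ is the annulus $1<|x|<e^L$. There are constants with $|y_{-1}|=|y_0|=1$ and $|y_1|=e^{-L}$ such that
\begin{equation}\label{eq:n}
n=-y_{-1}x^{-2}(1+o(1))+y_1(1+o(1)),
\end{equation}
and such that, for $|x|\leq e^{L/2}$,
\begin{equation}\label{eq:c}
c=y_0+2y_{-1}x^{-1}(1+o(1)),\qquad dn/dx=2y_{-1}x^{-3}(1+o(1)).
\end{equation}
The locus $|n|<e^{-L}$ consists of two opposite residue discs of the circle $|x|=e^{L/2}$. Each is mapped by $n$ isomorphically onto the disc $|n|<e^{-L}$.
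\end{enumerate}
\end{lemma}

\begin{proof}
Over an open edge, \eqref{eq:edge} shows that $(w_0:w_1:w_2)$ reduces to $(u_1-u_2:u_2:-u_1)$. So the preimage of the open edge lies in $U_1$ if $u_2=0$, and is disjoint from $U_1$ otherwise.

Over a vertex, consider the forms on $\mathbb P^1$ with at most simple poles at the three punctures. They are the sections of a line bundle of degree $1$. By unimodularity, $d\log\bar x$ and $d\log\bar y$ form a basis. Hence the reduction of $nx/y=d\log y/d\log x$ has exactly one zero, which is simple. The residues of $d\log\bar y$ are the numbers $-u_2$, so this zero is a puncture exactly when the corresponding edge is horizontal. If it is not a puncture, then both $\bar n$ and $\bar x$ are local coordinates there. This gives (1), with $U_F$ the residue disc of the zero.

If there is a horizontal edge, Theorem \ref{thm:slope} shows that $\log|nx/y|$ is $0$ at the vertex and has slope $-1$ into that edge. Expand $y=\sum y_kx^k$ over the edge, so that $nx=\sum ky_kx^k$. For an end attached at the origin, only $k\geq0$ occurs, $|y_k|\leq1$, and the slope condition gives $|y_1|=1$. So $|n|=1$ and $\tau=(0,0)$.

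For a bounded edge, $|y|=1$ gives $|y_0|=1$, $|y_k|\leq1$ for $k<0$, and $|y_k|\leq e^{-kL}$ for $k>0$. The slope conditions at the two vertices give $|y_{-1}|=1$ and $|y_1|=e^{-L}$. Now \eqref{eq:n} and \eqref{eq:c} follow by comparing terms in
\[
n=\sum ky_kx^{k-1},\qquad c=\sum(1-k)y_kx^k,\qquad dn/dx=\sum k(k-1)y_kx^{k-2}.
\]
On $|x|=e^{L/2}$, the reduction of $n/y_1$ has two simple opposite zeros, because $p\neq2$.
\end{proof}

Let $\Sigma\subset C^{\an}$ be the closure of $\Gamma$ together with the \emph{critical rays}, that is, the paths from $\Gamma$ to the critical points. Then $\tau$ factors through the retraction to $\Sigma$. By the lemma, it contracts all of $\Sigma$ except for the following pieces.
\begin{itemize}
\item Each oblique edge is mapped identically to itself.
\item The first half of an edge site $F$, from $s_F$ to the midpoint, is stretched by the factor $2$ onto $F$.
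\item Each of the $\wt(F)$ critical rays of an $i$-site $F$ is mapped isometrically onto $t_F+\RR_{\geq0}e_i$.
\end{itemize}
Since $C$ is birational to its dual, the weights of the tropicalized dual curve are the sums of these stretching factors. So, in the coordinates given by $\tau$, the tropical curve of $G$ is $\Gamma^\vee$; compare \cite{IL}.

For a piecewise linear function $h$ on $\Sigma$, let $\partial_Zh$ be the sum of its slopes in the directions leaving $\tau^{-1}(Z)$. Only the pieces listed above contribute. Theorem \ref{thm:slope} gives
\begin{equation}\label{eq:PL}
\sum_{\tau(P)=Z}\ord_P\phi=\partial_Z\log|\phi|.
\end{equation}

\subsection{Counting flexes and polar intersections}

\begin{proposition}\label{prop:flex}
The sum $\sum_{\tau(P)=Z}(I_P-2)$ equals $3-\nu_++\nu_--2\nu_\infty$ if $Z$ is a vertex of $\Gamma$, and $0$ for all other $Z\in\RR^2$.
\end{proposition}

\begin{proof}
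For a local parametrization of $C$, let $W$ be the Wronskian of $x_0,x_1,x_2$, and let $W_{jk}$ be that of $x_j,x_k$. The rational function
\[
\psi=\frac{x_0x_1x_2\,W}{W_{01}W_{02}W_{12}}=-\frac{xy}{nc}\cdot\frac{dn}{dx}
\]
is independent of the parametrization and is symmetric up to sign. We have $\ord_PW=I_P-2$. Up to sign, the $W_{jk}$ are the coefficients of the tangent line, so none of them vanishes where $\tau=Z$. The product $x_0x_1x_2$ has one simple zero with $\tau=Z$ for each end of $\Gamma$ attached at $Z$.

On an oblique edge, compute with $z\,d/dz$. Numerator and denominator are both $x^2y^2(u_1u_2(u_2-u_1)+o(1))$, so $|\psi|=1$. By Lemma \ref{lem:local}, $|\psi|=1/|n|$ on $U_F$ for a vertex site, and $|\psi|=1/|nx^2|$ on the part $|x|\leq e^{L/2}$ of $U_F$ for an edge site. Thus $\log|\psi|$ vanishes on the first half of an edge site and has slope $1$ on each critical ray.

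Consequently $\partial_Z\log|\psi|$ is the number of critical rays whose image starts at $Z$. This is $(3-\nu_+-\nu_--\nu_\infty)+2\nu_-$ at a vertex and $0$ elsewhere. Apply \eqref{eq:PL}, and subtract $\nu_\infty$ at a vertex.
\end{proof}

\begin{proposition}\label{prop:polar}
For $Z\in\RR^2$,
\[
\sum_{\tau(P)=Z}\pi_P=2\Area(\Delta_Z)+2S(Z)+\begin{cases}\nu_--\nu_+-1&\text{if $Z$ is a vertex of $\Gamma$,}\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\|G\|$ be the largest absolute value of a term of $G(c,n)$, and put
\[
N=\max\big(|cG_c|,|nG_n|,|cG_c+nG_n|\big)\big/\|G\|.
\]
By Euler's relation, $N$ is symmetric in the homogeneous coordinates. By \eqref{eq:bidual},
\[
\log|cG_c|=\log\|G\|-\rho_0+\log N.
\]
If $\tau(P)=Z$, then \eqref{eq:bidual} also shows that $cG_c$ has order $\pi_P$ at $P$ when $x_0(P)\neq0$, and order $\pi_P+1$ when $x_0(P)=0$. We apply \eqref{eq:PL} to $cG_c$.

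\smallskip
\emph{Step 1: the first two terms.} Near $Z$, the function $\log\|G\|$ is a constant plus the support function of $\Delta_Z$. The weighted directions of $\Gamma^\vee$ at $Z$ are the outer normals of $\Delta_Z$, scaled by the side lengths. Hence $\partial_Z\log\|G\|=2\Area(\Delta_Z)$.

The function $\rho_0$ has slope $1$ on the first halves and critical rays of the $0$-sites, and vanishes on the other uncontracted pieces. So $\partial_Z\rho_0=0$ unless $Z$ is a vertex. It equals $1$ if $Z=s_F$ for a $0$-site $F$, and $-1+2=1$ if $Z=t_F$ for a $0$-site $F$ that is an edge. The remaining vertices carry an end of direction $-e_0$. There $\partial_Z\rho_0=0$, and exactly one point with $x_0=0$ has $\tau=Z$. In all cases,
\begin{equation}\label{eq:step1}
\sum_{\tau(P)=Z}\pi_P=2\Area(\Delta_Z)+\partial_Z\log N-\begin{cases}1&\text{if $Z$ is a vertex,}\\0&\text{otherwise.}\end{cases}
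\end{equation}

\emph{Step 2: $N$ measures distances between branches.} At a general point of an oblique edge, $\Gamma^\vee$ has weight one. The initial form of $G$ is then a primitive binomial, so $N=1$. By symmetry, it remains to study the pieces mapped into one horizontal line, which we take to be at height $0$.

Fix a general point $(-\log r,0)$ of this line with $r\in|K^*|$. Choose $n$ with $|n|=r$ outside finitely many residue classes. Let $c_1,\dots,c_k$ be the roots of $G(\cdot,n)$ of absolute value $1$. They are the values of $c$ at the points of slope $n$ in the sets $U_F$. Each $1$-site $F$ on the line with $s_F$ to the left of our point contributes $\wt(F)$ of them.

At these points $|nx|<|c|$, so $N=|cG_c|/\|G\|$. Factoring $G(\cdot,n)$ shows that $N=\prod_{j'\neq j}|c_j-c_{j'}|$ at the point belonging to $c_j$. The number of these points over a piece of $\Sigma$ equals its stretching factor. Therefore the horizontal pieces contribute to $\partial_Z\log N$ the sum of the two outgoing slopes at $Z$ of the following function on the line:
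\[
\Theta=2\sum_{j<j'}\log|c_j-c_{j'}|.
\]

\emph{Step 3: the distances.} Fix a site $F$ on the line, normalized as in Lemma \ref{lem:local}, and let $r=e^{-t}$ with $t>0$. If $F$ is an edge, its two points of slope $n$ have $x$-coordinates with opposite reductions, of absolute value $\min(r^{-1/2},e^{L/2})$. By \eqref{eq:c}, the corresponding roots $c_\pm$ satisfy
\begin{equation}\label{eq:own}
2\log|c_+-c_-|=-\min(t,L).
\end{equation}

Now let $P$ be a critical point over a site $F'\prec F$. The root $c_P(n)$ on the disc around $P$ is a power series bounded by $1$. It converges on a disc of radius greater than $1$, because $t_{F'}$ lies strictly to the left of $s_F$. Hence $|c_P(n)-c_P(0)|<r$. With $\sigma=\sigma(P,F)$, we claim that
\begin{equation}\label{eq:cross}
\prod_{c_j\text{ from }F}|c_P(n)-c_j|=\max(e^{-\sigma},r).
\end{equation}

If $F$ is a vertex with critical point $Q$, then $dc=-x\,dn$ gives $c=c(Q)-x(Q)n(1+o(1))$ on $U_F$. Since $|x(Q)|=1$, the claim follows.

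Suppose that $F$ is an edge, with critical points $Q_\pm$. By \eqref{eq:c},
\[
|c(Q_\pm)-y_0|=|c(Q_+)-c(Q_-)|=e^{-L/2}.
\]
First let $r>e^{-L}$, and put $\eta=c_P(0)-y_0$. By \eqref{eq:c}, both factors in \eqref{eq:cross} equal $\max(|\eta|,r^{1/2})$. If $|\eta|>e^{-L/2}$, then $e^{-\sigma}=|\eta|^2$. Otherwise both $e^{-\sigma}$ and $|\eta|^2$ are less than $r$. In either case \eqref{eq:cross} holds.

Next let $r<e^{-L}$. The series $c_\pm(n)-y_0$ is bounded by $e^{-L/2}$ on $|n|<e^{-L}$, and its linear coefficient $-x(Q_\pm)$ has absolute value $e^{L/2}$. So $c_\pm(n)=c(Q_\pm)-x(Q_\pm)n(1+o(1))$, and the two factors are
\[
\max(\delta_\pm,re^{L/2}),\qquad\text{where }\delta_\pm=|c_P(0)-c(Q_\pm)|\text{ and }\delta_+\delta_-=e^{-\sigma}.
\]
If both $\delta_\pm$ are at least $e^{-L/2}$, the product is $e^{-\sigma}$, which exceeds $r$. Otherwise one of them equals $e^{-L/2}$, and the product is again $\max(e^{-\sigma},r)$. This proves the claim.

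\smallskip
\emph{Step 4: conclusion.} By \eqref{eq:own} and \eqref{eq:cross}, $\Theta$ is a sum of functions $-\min(t,L_F)$, one for each edge site $F$, and $-2\min(t,\sigma(P,F))$, one for each pair $(P,F)$. In each summand $t$ is the distance past $s_F$, and $t=0$ before $s_F$. Their sums of outgoing slopes form the cycles $[t_F]-[s_F]$ and $2[s_F+\sigma e_1]-2[s_F]$, restricted to $\RR^2$. Adding over the three directions gives $\partial_Z\log N=2S(Z)$, plus $\nu_--\nu_+$ if $Z$ is a vertex. Substitute this into \eqref{eq:step1}.
\end{proof}

\begin{remark}\label{rem:tame}
The proof is local in $Z$. For any $p\neq2$, call $Z\in\RR^2$ \emph{tame} if, for each $i$ and each closed edge of $\Gamma$ meeting the $i$-th end of $\Lambda_Z$, the integer $\det(u,e_i)$ is zero or invertible in the residue field. By \eqref{eq:tau}, a point with $\tau$ near $Z$ either lies over a neighbourhood of $Z$, or lies in $U_i$ over a neighbourhood of the $i$-th end. To describe these points we inverted only $2$ and the determinants just listed. Hence the two sides of \eqref{eq:main} have the same coefficient at every tame point.
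\end{remark}

\subsection{Which tropical lines lift?}
Fix $Z\in\RR^2$. Let $m_i$ and $m_i+\omega_i$ be the least and the greatest exponent of $x_i$ in the cell dual to $Z$ in the Newton subdivision of $f$. Then $D=d-m_0-m_1-m_2$ is the stable intersection multiplicity of $\Gamma$ and $\Lambda_Z$ at $Z$.

Let $\kappa_i$ be the total weight of the $i$-sites contained in the open end $Z-\RR_{>0}e_i$. Put $\epsilon_i=1$ if this end starts along a bounded edge of $\Gamma$, $\epsilon_i=-1$ if it lies in an end of $\Gamma$, and $\epsilon_i=0$ otherwise. Set $k_i=\kappa_i+\epsilon_i$.

\begin{proposition}\label{prop:closed}
We have
\[
b(Z)=k_0k_1+k_0k_2+k_1k_2+\begin{cases}\sum_i(\omega_i+1)\kappa_i+\gamma&\text{if $Z$ is a vertex of $\Gamma$,}\\ \sum_i\omega_i\kappa_i&\text{otherwise,}\end{cases}
\]
where $\gamma=\omega_0+\omega_1+\omega_2-D-4+(\nu_++\nu_-+\nu_\infty)$ depends only on the dual triangle up to translation. The degree of $B(\Gamma)$ is Pl\"ucker's number $\frac12d(d-2)(d^2-9)$.
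\end{proposition}

\begin{proof}
Let $H_i=Z+\RR e_i$. Near $Z$, the curve $\Gamma^\vee$ equals $\Gamma+\sum k_iH_i$, plus $\Lambda_Z^-$ if $Z$ is a vertex. Its stable self-intersection at $Z$ is $2\Area(\Delta_Z)$. We expand this bilinearly. At $Z$ we have $H_i\cdot H_j=1$ for $i\neq j$ and $\Gamma\cdot H_i=\omega_i$. At a vertex we also have
\[
\Gamma\cdot\Gamma=\Lambda^-_Z\cdot\Lambda^-_Z=\Lambda^-_Z\cdot H_i=1,\qquad\Gamma\cdot\Lambda^-_Z=\omega_0+\omega_1+\omega_2-D,
\]
the latter because $\Lambda_Z+\Lambda_Z^-=\sum H_i$. If $\epsilon_i\neq0$, then $\omega_i=1$ at a vertex and $\omega_i=0$ elsewhere. This gives the formula.

The $i$-sites have total weight $d^2-d$, so the areas add up to $\frac12(d^2-d)^2$. There are $d^2$ vertices and $3d$ ends, and $\sum\nu_+=\sum\nu_-$. So the degree is $\frac12(d^2-d)^2-5d^2+9d$, which is the stated number.
\end{proof}

\begin{example}
At the star-shaped vertex of \cite[Proposition 3.12]{LM} we have $\gamma=1$ and all $\epsilon_i=1$. If all $\kappa_i=0$, there are exactly $4$ lifts, whatever the edge lengths.

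At a vertex dual to the triangle $(0,1),(d-1,0),(d,0)$, with $d\geq4$, we get $b=d-3$. So for $d\geq8$ a single tropical line can have more than four lifts. The finer equivalence relation conjectured in \cite[Remark 4.3]{LM}, with four lifts in each class, therefore cannot be a relation on tropical lines.
\end{example}

\begin{corollary}\label{cor:some}
Fix $\Gamma$, and let $C$ vary over its lifts to $K$.
\begin{enumerate}
\item If the initial coefficients of $f$ are general, then $\Bit(C)=B(\Gamma)$. This equality holds for all lifts if and only if $\Gamma$ has no aligned sites.
\item Let $Z\in\val(K^*)^2$. Some lift of $\Gamma$ has a bitangent tropicalizing to $\Lambda_Z$ if and only if $b(Z)>0$, or $Z\in s_F+\RR_{>0}e_i$ for some aligned $i$-sites $F'\prec F$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, it is enough to prove two facts. First, all $\sigma(P,F)$ vanish for general initial coefficients. Second, for given $F'\prec F$, every positive value in $\val(K)$, including $\infty$, equals $\sigma(P,F)$ for some lift and some $P$ over $F'$.

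Take $i=1$. The critical points solve $f=xf_x-jf=0$, for any integer $j$. Over a vertex site, the reduced equations prescribe the ratios of the three dominant terms. They have one simple solution, whose coordinates are constants times Laurent monomials in the three initial coefficients. Each coefficient occurs in $\bar y$, since its exponent is, up to sign, the difference of the $x$-exponents of the other two terms.

Over an edge site, let $j$ be the common $x$-exponent of the two dominant terms. At the midpoint, the first equation says that $-\bar y$ is the ratio of their coefficients. The second is dominated by the two opposite vertices of the adjacent triangles, and expresses $\bar x^2$ as a Laurent monomial. Again the solutions are simple.

Let $F'\prec F$. A monomial with least $x$-exponent in the cell dual to $F'$ does not belong to the cell dual to $F$. So the ratio of the reduced critical values is a nonconstant monomial in the initial coefficients. This proves the first fact.

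For the second, multiply the coefficient of that monomial by $\lambda^2$, where $|\lambda|=1$. The reduced solutions become monomials in $\bar\lambda$. By Hensel's lemma, the critical points are analytic functions on the circle $|\lambda|=1$. So is
\[
h(\lambda)=\prod_{Q\text{ over }F}\big(1-y(P)/y(Q)\big),
\]
and its reduction is $(1-a\bar\lambda^{k})^{\wt(F)}$ with $a,k\neq0$. For $z\in K$ with $|z|<1$, the function $h-z$ has the same reduction. This is not a monomial, so $h-z$ has a zero on the circle. Since $h$ is a nonconstant algebraic function over $K$, this zero lies in $K$ even if $K$ is not complete. There $\sigma(P,F)=\val z$.
\end{proof}

\section{The lifting partitions of a quartic}\label{sec:quartics}

Let $d=4$. The seven bitangent classes correspond to the effective theta characteristics of $\Gamma$ \cite{BLMPR}. By \cite[Theorem 1.1]{JL}, which requires only $\operatorname{char}K\neq2$, each of these is the specialization of exactly four odd theta characteristics. So each class has four lifts. Grouping them by their tropicalizations gives the \emph{lifting partition} of the class.

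\begin{theorem}\label{thm:quartic}
If $p\neq2$, then formula \eqref{eq:main} holds for every quartic with smooth tropicalization, and every lifting partition is $4$, $2+2$, $2+1+1$ or $1+1+1+1$. If $p=2$, then some quartic over $K$ with smooth tropicalization has a class with lifting partition $3+1$.
\end{theorem}

We keep the notation of Proposition \ref{prop:closed}. Along the open $i$-th end of $\Lambda_Z$, the exponent of $x_i$ in the dominant terms of $f$ falls from $m_i$ to $0$. At a point of an edge of direction $u$, it falls by at least $|\det(u,e_i)|$. It falls by at least $2$ at a vertex that is an $i$-site, and by $1$ at each endpoint of an edge parallel to $e_i$. Thus each $i$-site on the open end contributes at least $2$ to $m_i$, and $\epsilon_i=1$ contributes one more.

\begin{lemma}\label{lem:quartic}
Let $d=4$ and $Z\in\RR^2$.
\begin{enumerate}
\item If all $\kappa_i=0$, then $b(Z)=0$, with two exceptions. At a vertex with all $\epsilon_i=1$ we have $b(Z)=4$. At a vertex with $D=4$ we have $b(Z)=1$.
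\item If the open $i$-th end contains an $i$-site of weight $\kappa$, then $D\leq2$ and $b(Z)\in\{0,\kappa,2\kappa\}$.
\item If some $m_i\geq3$, then $b(Z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_0$ be the value of the formula in Proposition \ref{prop:closed} when every $\kappa_i$ is replaced by $0$. At most one $\epsilon_i$ is nonzero, unless $Z$ is a vertex with $D=1$. In that case all $\epsilon_i=\pm1$, not all are negative, and $\gamma=1$. Then $b_0=4$ if all $\epsilon_i=1$, which forces $(m_0,m_1,m_2)=(1,1,1)$, and $b_0=0$ otherwise. At the other vertices $b_0=\gamma$, and away from the vertices $b_0=0$.

A triangle with $D=2$ or $3$ occurs in a smooth tropical curve of degree $D$, by Lemma \ref{lem:extend}. That curve has no aligned sites, and its lifts to the Puiseux series have no bitangents. So $\gamma=0$ by Theorem \ref{thm:main}.

A triangle with $D=4$ meets all three sides of $T_4$. A lattice triangle with one vertex in the interior of each side has area at least $3/2$, so ours contains a corner. Up to symmetry it has vertices $(4,0)$ and $(0,1)$, and by unimodularity the third is $(3,0)$ or $(1,1)$. In both cases $\gamma=8-4-4+1=1$. This proves (1), and also (3) when all $\kappa_i=0$.

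If $D=0$, then $b=\kappa_0\kappa_1+\kappa_0\kappa_2+\kappa_1\kappa_2$. This vanishes unless $(m_0,m_1,m_2)$ is a permutation of $(2,2,0)$ and two ends carry one site each. So (2) and (3) hold.

Finally, let $D\geq1$ and let the $i$-th end carry a site of weight $\kappa$. Then $m_i\geq2$, so $D\leq2$, no other site contributes, and $b_0=0$. With $\{i,j,l\}=\{0,1,2\}$, we get $b=\kappa\theta$, where $\theta=\omega_i+\epsilon_j+\epsilon_l$, plus $1$ at a vertex.

Suppose that $D=1$, so $m_j+m_l\leq1$. Then $\theta=2+\epsilon_j+\epsilon_l$ at a vertex, $\theta=1+\epsilon_j$ inside an edge parallel to $e_j$, and $\theta=0$ inside an edge parallel to $e_i$. Hence $\theta\in\{0,2\}$, and $\theta=0$ if $m_i=3$.

Suppose that $D=2$. Then $m_j=m_l=0$, so $\epsilon_j,\epsilon_l\leq0$. We have $0\leq\theta\leq2$, except possibly at a vertex with $\omega_i=2$. There the dominant monomials are $x_i^2$ times $x_i^2$, $x_jx_l$ and, say, $x_ix_j$. So $\epsilon_l=-1$ and $\theta=2$.
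\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
For aligned $i$-sites $F'\prec F$, call $s_F+\RR_{\geq0}e_i$ a \emph{sliding ray}. Along its line the exponent of $x_i$ changes by $4$ in total. So it changes by exactly $2$ across each of $F'$ and $F$, and nowhere else. At $s_F$ we have $m_i=2$ and $D\geq1$, and at the other points of the ray $m_i\geq3$. In either case $m_j\leq1$ for $j\neq i$. Hence different sliding rays are disjoint.

\smallskip
\emph{The formula for $p=3$.} For the other values $p\neq2$, Theorem \ref{thm:main} applies. Let $p=3$. If $Z$ lies on a sliding ray, all the determinants in Remark \ref{rem:tame} have absolute value at most $2$, so $Z$ is tame. The same holds if $b(Z)\neq0$ and $D\neq4$, since then $D$ and all $m_i$ are at most $2$ by Lemma \ref{lem:quartic}. So \eqref{eq:main} is correct at these points. Moreover, each term with $\sigma=\infty$ still gives its own bitangent with the predicted vertex.

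At a vertex with $D=4$, scale and permute the coordinates so that $Z=(0,0)$ and $\bar f$ is $y-x^3-x^4$ or $y(1+x)-x^4$. The identity $\bar f(x,c+nx)+h(x)^2=0$ holds with
\[
(c,n,h)=\big(-\tfrac1{64},\tfrac18,x^2+\tfrac x2-\tfrac18\big)\qquad\text{and}\qquad(c,n,h)=(-4,4,x^2-2),
\]
respectively. It consists of five equations in five unknowns. The derivative sends a linear polynomial $\lambda$ and a quadratic polynomial $q$ to $\lambda\bar f_y+2hq$. This map is injective, because $h$ has degree $2$ and is prime to $\bar f_y$. By Hensel's lemma, $C$ has a bitangent with vertex $Z$.

Thus $\Bit(C)\geq B(\Gamma)+S$ at every point. Both cycles have degree $28$, so they are equal.

\smallskip
\emph{The partitions for $p\neq2$.} We must show that no coefficient of $B(\Gamma)+S$ equals $3$. Off the sliding rays, the coefficient is $b(Z)\in\{0,1,2,4\}$. On the ray of $F'\prec F$ beyond $s_F$, including its point at infinity, $b$ vanishes by Lemma \ref{lem:quartic}(3). There the coefficient is at most $\wt(F')\leq2$.

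At $s_F$, the coefficient is $b(s_F)$ minus the number of critical points $P$ over $F'$ with $\sigma(P,F)>0$. If $F'$ is a vertex, it is at most $2$ by Lemma \ref{lem:quartic}(2). If $F'$ is an edge, then $b(s_F)$ is even. The two critical values over $F'$ have the same reduction by \eqref{eq:c}, so $\sigma$ is positive for both points or for neither. Hence the coefficient is even.

\smallskip
\emph{The partition $3+1$ for $p=2$.} Let $\zeta\in K$ satisfy $\zeta^2=\zeta-1$. Then $\zeta^3=-1$ and $(\zeta+\zeta^2)^2=-3$. Put
\[
r_1=\zeta+4,\qquad r_2=\zeta+1,\qquad\beta=\frac2{r_1+r_2},\qquad\alpha=\beta r_1r_2.
\]
The elements $r_1$, $r_2$ and $r_1+r_2$ are units, so $\val\alpha=\val\beta=v$, where $v=\val2>0$. For $t\in K^*$ with $T=\val t$ large, let
\[
f=x^4+2(1+y)x^3+x^2y+t(\alpha y+\beta y^2)x+t^2y^2.
\]
The Newton polygon is a hexagon with centre $(2,1)$, where the valuation is $0$. Its vertices $(4,0),(3,1),(1,2),(0,2),(1,1),(3,0)$ have valuations $0,v,T+v,2T,T+v,v$. Measured from the centre, each vertex is the sum of its two neighbours, while its valuation is less than the sum of theirs. So the Newton subdivision consists of six unimodular triangles around the centre.

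The identity $f(x,c+nx)=(qx^2+rx+tc)^2$ follows from the four equations
\begin{align*}
1+2n&=q^2,&2+2c+n+t\beta n^2&=2qr,\\
\alpha+\beta c+2tn&=2r,&c+tn(\alpha+2\beta c+tn)&=r^2+2tcq.
\end{align*}
At $t=0$ they are equivalent to
\[
(r-r_1)(r-r_2)=0,\qquad(q-2r)^2=-3,\qquad c=r^2,\qquad n=2qr-2r^2-2.
\]
This system has four simple solutions. They satisfy $|c|=1$ and $n=2(r\pm\zeta)(r\pm\zeta^2)$, with equal signs. The four values of $n$ are
\[
40,\qquad4(\zeta+2)(2\zeta+3),\qquad4,\qquad4\zeta(2\zeta+1),
\]
of valuations $3v,2v,2v,2v$. By the implicit function theorem, the solutions persist with the same valuations for small $t\neq0$. Fix such a $t$. Each of the four lines is tangent to the curve at two distinct torus points, with $\log|x|=-T$ and $\log|x|=0$.

A bitangent with distinct tangency points is an isolated solution of four equations in four unknowns, namely $c$, $n$ and the two $x$-coordinates. By continuity of roots, it persists under small changes of $f$. Using Lemma \ref{lem:extend}, we obtain a quartic with smooth tropicalization that has three bitangents with vertex $(2v,0)$ and one with vertex $(3v,0)$.

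Along the horizontal axis the dominant terms are $t^2y^2$, $x^2y$ and $x^4$. So every tropical line with vertex $(X,0)$, $X>0$, meets $\Gamma$ with multiplicity two at $(-T,0)$ and at $(0,0)$. The four bitangents therefore belong to one class, and its lifting partition is $3+1$.
\end{proof}

\section{Lifting in small residue characteristic}\label{sec:small}

\begin{theorem}\label{thm:sharp}
Let $d\geq4$ and $0<p\leq d$, with $(d,p)\neq(4,3)$. There is a curve $C$ of degree $d$ over $K$ whose tropicalization $\Gamma$ is smooth and has no aligned sites, but such that $\Bit(C)\neq B(\Gamma)$.
\end{theorem}

\begin{proof}
We first find a trinomial $f_0$ with unit coefficients and a unimodular Newton triangle in $T_d$, together with a line $y=c+nx$ that is tangent to $V(f_0)$ at two distinct torus points and has $|c|>1$.

For $p=2$, take $y=x^4+x^3$ and the line $y=x/8-1/64$ from Section \ref{sec:quartics}.

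For $p=3$, we have $d\geq5$, and we take $y(1+x)=x^5$. Let $s$ be a root of $18s^2-15s+20$, so that $|s|=|3|^{-1}$. The polynomial $(x^2+sx+\frac32s^2)^2(x-2s)$ has no terms of degree $3$ or $4$, and takes the value $-1$ at $x=-1$. So it equals $x^5-(c+nx)(1+x)$ for some $n$, with $c=9s^5/2$. Thus $|c|>1$.

For $p\geq5$, take $y=x^p+x^{p-1}$. The tangent at $x$ has $c=-(p-1)x^p-(p-2)x^{p-1}$. The tangents at $x\neq0$ and at $zx$ coincide if
\[
px(z^{p-1}-1)+(p-1)(z^{p-2}-1)=0=(p-1)x(z^p-1)+(p-2)(z^{p-1}-1).
\]
Up to sign, the resultant of these two linear equations in $x$ is the monic polynomial
\[
R(z)=(z^{p-1}-1)^2-(p-1)^2z^{p-2}(z-1)^2.
\]
Over $\mathbb Q$, it vanishes to order exactly $4$ at $z=1$. Modulo $p$, it equals $(z^{p-2}-1)(z-1)^p$, which vanishes there to order $p+1>4$. So $R$ has a root with $0<|z-1|<1$. The first equation then gives $|x|=|p|^{-1}$, and $|c|=|x|^p>1$.

By Lemma \ref{lem:extend}, there is a polynomial $f_0+\sum t_{jk}x^jy^k$ with $|t_{jk}|<1$ that defines a smooth tropical curve $\Gamma_1$ of degree $d$. The position of the line through an $i$-site in direction $e_i$ is a linear form in the valuations of the coefficients, involving exactly the vertices of the dual cell. Distinct $i$-sites therefore give distinct forms. After a small general change of the valuations, and a rescaling that restores $f_0$, we may assume that $\Gamma_1$ has no aligned sites.

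For a positive integer $M$, let $C_M$ be defined by $f_0+\sum t_{jk}^Mx^jy^k$. Its tropicalization is $M\Gamma_1$. By continuity of roots, for all large $M$ it has a bitangent whose vertex has the fixed height $\log|c|>0$. The heights of the points of $B(M\Gamma_1)$ are $M$ times those of $B(\Gamma_1)$. So the two cycles differ for large $M$.
\end{proof}

\subsection{Further study}
In the range of Theorem \ref{thm:sharp}, we determine the number of lifts only at tame points, and only for odd $p$. The examples show that a complete formula must involve $\val(p)$. We also leave open which collections of distances $\sigma(P,F)$ can occur simultaneously for a given $\Gamma$.

\end{document}
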